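# A short proof of the classification of Kähler homogeneous manifolds of non-compact dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmadi and Gilligan classified the Kähler manifolds $G/H$ whose top $\mathbb Z_2$-homology has codimension two. We give a short proof that quotes no earlier classification of complex homogeneous manifolds. One proposition on Zariski dense discrete subgroups reduces the problem to two models, from which the list is read off. The statement in the arXiv version of their paper needs amendments in some subcases, and we show by examples that these are forced.

## 1. Introduction

Let $G$ be a connected complex Lie group, $H$ a closed complex subgroup, and $X=G/H$. Kähler metrics on $X$ are not assumed invariant. The *non-compact dimension* $d_X$ is the real codimension of the top non-zero homology group of $X$ with coefficients in $\mathbb Z_2$.

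We take $G$ simply connected, with Levi subgroup $S$. The letters $T$, $C$ and $Q$ denote a compact complex torus, a Cousin group (a connected complex Lie group with $\mathcal O(C)=\mathbb C$) and a flag manifold. Each may be a point. The affine quadric is $Q_2=SL_2/\mathbb C^*$. A *punctured cone* is an affine cone over a flag manifold with its vertex removed; this includes $\mathbb C^*$.

**Theorem 1** (Ahmadi–Gilligan [AG], with the amendments in italics). Let $X=G/H$ be Kähler. Then $d_X=2$ if and only if $X$ is one of the following.

**I. $H$ is discrete.** A finite covering of $X$ is $C\times A$, with $A$ a Stein abelian Lie group and $d_C+d_A=2$.

**II. $H$ is not discrete.**

1. $\mathcal O(X)=\mathbb C$. Let $N$ be the normalizer of $H^0$ in $G$.
   - (a) $X$ is a $(\mathbb C^*)^k$-bundle over $C\times Q$, with $d_C+k=2$.
   - (b) *A finite covering of* $X$ is $T\times Y$, where $Y$ is *a finite covering of* $G/N$. Here $\mathcal O(Y)=\mathbb C$ and $Y$ is a $\mathbb C$-bundle over a flag manifold. Either $S$ is transitive on $Y$, or $Y$ is a line bundle.
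2. $\mathcal O(X)\ne\mathbb C$. Let $G/H\to G/J$ be the holomorphic reduction. In all cases $\mathcal O(J/H)=\mathbb C$.
   - (a) $G/J$ is Stein and $d_{G/J}=2$. Either $G/J$ is (i) $\mathbb C$ or (ii) $Q_2$, and $X=T\times Q\times G/J$. Or $G/J$ is (iii) the complement of a conic in $\mathbb P_2$ or (iv) *finitely covered by* $(\mathbb C^*)^2$, and *a finite covering of* $X$ is $T\times Q\times Q_2$ or $T\times Q\times(\mathbb C^*)^2$ respectively.
   - (b) $G/J$ is not Stein, $d_{G/J}=2$, and $G/J$ is a $\mathbb C^*$-bundle over a punctured cone. *A finite covering of* $X$ is $T\times Y$, where $Y$ is *a flag manifold bundle over a finite covering of* $G/J$.
   - (c) $G/J$ is a punctured cone and $d_{G/J}=d_{J/H}=1$. *A finite covering of* $X$ is a $\mathbb C^*$-bundle over $T\times Y$, where $Y$ is a flag manifold bundle over *a finite covering of* $G/J$.

Each amended subcase is false as worded in the arXiv version of [AG]; see §6. Several of the amendments are implicit in the proofs there. I have not compared the wording of the journal version, and I claim no priority for them.

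**Previous results.** The case $d_X=0$ is due to Borel and Remmert [BR], and $d_X=1$ to Gilligan, Oeljeklaus and Richthofer [GOR]. Case I is from Ahmadi's thesis [Ah]. The only proof of Theorem 1 that I know is the one in [AG]. It is a case analysis of normalizer fibrations and holomorphic reductions. Besides [BR], [GOR] and Grauert's Oka principle, it uses:

- the classifications for $d_X=2$ by Akhiezer [Ak1] and Akhiezer–Gilligan [AkG];
- the theory of Stein, Kähler and CR solvmanifolds [HO, OR, GO1, GO2];
- the Kähler criteria for semisimple and reductive groups [BO, GMO].

**What is new.** The proof below uses none of these results. We replace $d$ by its version $\delta\le d$ with local coefficients, which satisfies a fibration inequality without hypotheses. We then fibre $X$ by the Zariski closure of $H$. This gives the following structure theorem.

**Theorem 2.** Let $X=G/H$ be Kähler with $\delta(X)\le2$. There are a normal subgroup $H_1$ of finite index in $H$ and a parabolic subgroup $P\subset S$ such that $X_1=G/H_1$ is $S$-equivariantly biholomorphic to one of two models.

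- **(α)** The principal bundle $S\times_PF$ over $Q=S/P$. Here $F$ is a connected abelian complex Lie group with a closed subgroup $E\cong(\mathbb C^*)^{\delta(X)}$ such that $F/E$ is compact, and $P$ acts by translations through a homomorphism $\rho:P\to E$. The deck group $\Pi=H/H_1$ normalizes $F$ and acts trivially on $Q$.
- **(β)** $T\times(S\times_P\mathbb C)$, where $P$ acts affinely on $\mathbb C$.

Several ideas are borrowed, although we prove what we need. Lemma 1 refines the fibration lemma of [AkG]. Lemma 3(a) is a case of Loeb's obstruction [Lo], proved in the manner of [CL]. Lemma 3(b) and (c) are cases of [BO]. In §3, Step 1 is a variant of Mostow's nilradical theorem [Mo], and Step 2 follows [OR, GO2]. The algebraic hull is used as in [GO1]. In §4, Step 2 recovers part of [Ak1], and Step 3 goes back to Blanchard [Bl].

## 2. Tools

Besides textbook Lie theory and complex analysis, we use five standard facts.

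- **Malcev** [Ra, Ch. II]. A discrete subgroup $\Delta$ of a simply connected nilpotent Lie group is cocompact in a unique closed connected real subgroup $M$. The set $\log\Delta$ generates a lattice in $\operatorname{Lie}M$.
- **Auslander** [Ra, Theorem 8.24]. If $\Gamma\subset G$ is discrete and $R$ is the radical, the closure of the image of $\Gamma$ in $G/R$ has solvable identity component.
- **Tits** [Ti, Theorem 3]. A Zariski dense subgroup of a non-trivial connected complex semisimple group contains a semisimple element of infinite order.
- **Borel–Tits** [Hu, §30]. A connected algebraic subgroup of a complex semisimple group that lies in no proper parabolic subgroup is semisimple.
- **Chevalley** [Ch]. A connected complex linear Lie group has the same commutator subgroup as its Zariski closure.

### The invariant $\delta$

For a manifold $M$, let $h(M)$ be the largest $k$ such that $H_k(M;\mathcal L)\neq0$ for some local system $\mathcal L$ of $\mathbb Z_2$-vector spaces. Put $\delta(M)=\dim_{\mathbb R}M-h(M)$, so that $0\le\delta(M)\le d_M$.

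Call $M$ *tame* if it is homotopy equivalent to a closed connected manifold. Then $h(M)$ is the dimension of that manifold. For example, a connected abelian Lie group is tame, and its $\delta$ is the codimension of its maximal compact subgroup.

**Lemma 1.**

- (a) For a fibre bundle $F\to M\to B$ we have $\delta(M)\ge\delta(F)+\delta(B)$, with equality if $F$ is tame.
- (b) Finite coverings preserve $\delta$.
- (c) If $M$ has a tame finite covering, then $d_M=\delta(M)$.

*Proof.* (a) The terms $H_p(B;H_q(F;\mathcal L))$ of the Serre spectral sequence vanish if $p>h(B)$ or $q>h(F)$. This gives the inequality. If $F$ is tame and $\mathcal L$ comes from $B$, the corner term is $H_{h(B)}(B;\mathcal L)$, and it survives.

(b) Let $f:M'\to M$ be the covering and $m=h(M)$. By (a), $h(M')\le m$. The functor $H_m(M;-)$ is left exact, because $H_{m+1}(M;-)=0$. So $H_m(M;\mathcal L)$ embeds in $H_m(M;f_*f^*\mathcal L)=H_m(M';f^*\mathcal L)$.

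(c) We may take the tame covering $M'$ to be Galois, with group $\Pi$. Left exactness gives $H_m(M;\mathbb Z_2)=H_m(M';\mathbb Z_2)^\Pi=\mathbb Z_2$. ∎

### The Kähler condition

**Lemma 2.** Let $\mathfrak k$ be a real Lie algebra of holomorphic vector fields preserving a Kähler form $\omega$, and let $\mathfrak c\subset\mathfrak k$ be a complex subspace. The fields in $\mathfrak c$ are parallel. If they commute with $\mathfrak k$, they are pointwise orthogonal to $[\mathfrak k,\mathfrak k]$.

*Proof.* For $a\in\mathfrak c$, both $\nabla a$ and $i\nabla a$ are skew-Hermitian, so $\nabla a=0$. If $a$ commutes with $\mathfrak k$, the closed form $\theta=\iota_a\omega$ is $\mathfrak k$-invariant. Then $\theta(x)$ is constant for $x\in\mathfrak k$, and $\theta([x,y])=x\theta(y)-y\theta(x)=0$. ∎

Write $u(\tau)=\begin{pmatrix}1&\tau\\0&1\end{pmatrix}$.

**Lemma 3.** In (a) and (b), $\omega$ is a smooth closed semipositive $(1,1)$-form.

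- (a) Let $\lambda>1$. If $\omega$ on $\mathbb C^2$ is invariant under real translations of $w$ and under $\gamma(z,w)=(z+1,\lambda w)$, then it restricts to zero on $\{0\}\times\mathbb C$.
- (b) If $\omega$ on $SL_2(\mathbb C)$ is left $SU_2$-invariant and right $u(\mathbb R)$-invariant, then it restricts to zero on $u(\mathbb C)$.
- (c) If $S\ne1$ is simply connected and semisimple, and $\Gamma\subset S$ is discrete and Zariski dense, then $S/\Gamma$ is not Kähler.

*Proof.* (a) Write $\omega=i\partial\bar\partial\varphi$. The derivative of $\varphi$ along $\operatorname{Re}w$ is pluriharmonic, so it equals $\operatorname{Re}(\partial f/\partial w)$ with $f$ entire. After subtracting $\operatorname{Re}f$, we may assume that $\varphi$ is independent of $\operatorname{Re}w$.

The pluriharmonic function $\varphi\circ\gamma-\varphi$ then has the form $c\operatorname{Im}w+\operatorname{Re}g(z)$ with $g$ entire. Since $H^1(\mathbb C/\mathbb Z,\mathcal O)=0$, there is an entire $k$ with $k(z+1)-k(z)=g(z)$. Subtracting $c\operatorname{Im}w/(\lambda-1)+\operatorname{Re}k(z)$ makes $\varphi$ invariant under $\gamma$ as well.

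For real $s$, the function $\varphi(z,is\lambda^z)$ is subharmonic on $\mathbb C/\mathbb Z$. On the two circles $\operatorname{Im}z=\pm\pi/(2\log\lambda)$ the number $is\lambda^z$ is real, so the function equals $\varphi(z,0)$ there. By the maximum principle, $\varphi(0,is)$ is bounded above independently of $s$. Thus the subharmonic function $\varphi(0,\cdot)$ is bounded above on $\mathbb C$, hence constant.

For (b) and (c) we use the following remark. Let $K$ be a maximal compact subgroup of a simply connected semisimple group $S$. A left $K$-invariant closed real $(1,1)$-form on $S$ has a left $K$-invariant potential $\varphi$, since $S$ is Stein and $H^2(S,\mathbb R)=0$. A $K$-invariant pluriharmonic function is the real part of a $K$-invariant holomorphic function, so it is constant. Hence a right translation that preserves the form changes $\varphi$ by a constant.

(b) Let $g\in SL_2$ have columns $v,w$, and put $\tau=\langle w,v\rangle/|v|^2$. Then $g\in SU_2\cdot\operatorname{diag}(|v|,|v|^{-1})\,u(\tau)$. By the remark,
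$$\varphi(g)=c\operatorname{Re}\tau+\psi(|v|^2,\operatorname{Im}\tau)$$
for some constant $c$ and function $\psi$. For $0<\varepsilon<1$, consider the holomorphic disc in $SL_2$ given by
$$v=(\zeta,\varepsilon),\qquad w=\Big(-\frac1\varepsilon,0\Big)-\frac{\zeta}{2\varepsilon}v,\qquad |\zeta|^2+\varepsilon^2\le2 .$$
On this disc $\tau=-\varepsilon^{-1}(\bar\zeta/|v|^2+\zeta/2)$. So the subharmonic function $\varphi+c\operatorname{Re}\zeta/\varepsilon$ equals $\psi(2,0)$ on the boundary. At $\zeta=\pm i\sqrt{1-\varepsilon^2}$ it equals $\psi(1,y)$, where $y=\pm\sqrt{1-\varepsilon^2}/(2\varepsilon)$. Hence $\psi(1,y)\le\psi(2,0)$ for all real $y$. The subharmonic function $\varphi(u(\tau))-c\operatorname{Re}\tau$ is therefore bounded above, hence constant.

(c) Take a semisimple $\gamma\in\Gamma$ of infinite order. For a suitable $K$ we have $\gamma=k\exp\xi$, with commuting $k\in K$ and $\xi\in i\operatorname{Lie}K$. Discreteness gives $\xi\ne0$. Average a Kähler form on $S/\Gamma$ over $K$ and lift it to $S$. The function $\varphi(\exp z\xi)$ is strictly subharmonic and independent of $\operatorname{Im}z$, so it is strictly convex on $\mathbb R$. But its values $\varphi(\gamma^n)$ at the integers form an arithmetic progression. ∎

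### The algebraic hull

**Lemma 4** (Hochschild–Mostow [HM]). There is a linear algebraic group $\bar G=(S\times D)\ltimes U$, with $D$ an algebraic torus and $U$ unipotent, such that the simply connected group $G$ is the kernel of a holomorphic homomorphism $p:\bar G\to D$ with $p|_D=\mathrm{id}$.

*Proof.* Let $R$ be the radical and $G'$ the commutator subgroup. Take the sum of three representations of $G$: one with injective differential (Ado), a faithful one of $G/R$, and a faithful unipotent one of the vector group $G/G'$. The kernel lies in the connected group $R\cap G'$. This group acts unipotently with injective differential, so the sum is faithful.

Let $\bar G$ be the Zariski closure of $G$. The second summand retracts $\bar G$ onto $S$, so its Levi decomposition has the stated form. By Chevalley, $\bar G/G'=D\times W$ with $W$ a vector group. The linear map $G/G'\to W$ has Zariski dense image, and it is injective because of the third summand. So it is bijective. Thus $\bar G/G'=D\times G/G'$, and we let $p$ be the first projection. ∎

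## 3. Zariski dense discrete subgroups

**Proposition.** Let $\Gamma$ be a discrete subgroup of a connected complex Lie group $G$ such that $\operatorname{Ad}\Gamma$ and $\operatorname{Ad}G$ have the same Zariski closure. If $G/\Gamma$ is Kähler and $\delta(G/\Gamma)\le2$, then $G$ is abelian.

*Proof.* We may assume that $G=S\ltimes R$ is simply connected. In this proof $N$ denotes the nilradical, and $M\subset N$ is the Malcev hull of $\Delta=\Gamma\cap N$. The group $\Gamma$ normalizes $M$ and preserves a lattice in $\mathfrak m$. By density, $\mathfrak a=\mathfrak m+i\mathfrak m$ is an ideal of $\mathfrak g$.

*Step 1: $M$ has real codimension at most 2 in $N$.* By Auslander, the closure of the image of $\Gamma$ in $S$ has solvable Lie algebra. Its complex span is an ideal by density, hence zero. So this image is discrete.

Let $\gamma\in\Gamma\cap R$. Its commutators with $\Gamma$ lie in $\Delta$, which acts trivially on $\mathfrak g/\mathfrak a$. By density, $\operatorname{Ad}\gamma$ commutes with $\operatorname{Ad}G$ on $\mathfrak g/\mathfrak a$. So $\operatorname{Ad}\gamma-1$ maps $\mathfrak g/\mathfrak a$ into its centre, and
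$$(\operatorname{Ad}\gamma-1)^2=0\quad\text{on }\mathfrak g/\mathfrak a. \tag{1}$$
Up to complex conjugation, $\operatorname{Ad}\gamma$ therefore has the same eigenvalues $\ne1$ on $\mathfrak g$ as on $\mathfrak m$. On $\mathfrak m$ its characteristic polynomial is integral. So if all its eigenvalues are close enough to $1$, they all equal $1$.

By Lie's theorem, the eigenvalues of $\operatorname{Ad}R$ are characters of $R/N$ with discrete common kernel. Hence $\Gamma\cap R$ has discrete image in $R/N$, and so $\Gamma$ has discrete image in $G/N$. The fibre $N/\Delta$ of $G/\Gamma\to G/N\Gamma$ is homotopy equivalent to the closed manifold $M/\Delta$. Lemma 1(a) gives the claim.

*Step 2: $M$ is abelian.* Lift the Kähler form to $G$ and average its right translates over $M/\Delta$. Conjugation by $\Gamma$ preserves the invariant probability measure on $M/\Delta$. So the resulting Kähler form $\omega$ is right invariant under $M\Gamma$.

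Put $\mathfrak c=\mathfrak m\cap i\mathfrak m$. By Lemma 2, the left invariant fields from $\mathfrak c$ are parallel, so they have constant length. Hence $\operatorname{Ad}(M\Gamma)$ is unitary on $\mathfrak c$. As $\operatorname{Ad}M$ is also unipotent, $\mathfrak c$ is central in $\mathfrak m$.

The space $\mathfrak m/\mathfrak c$ embeds in $\mathfrak n/i\mathfrak m$. It is thus a nilpotent Lie algebra of dimension at most 2, so $[\mathfrak m,\mathfrak m]\subset\mathfrak c$. By Lemma 2, $[\mathfrak m,\mathfrak m]$ is also orthogonal to $\mathfrak c$. Hence it is zero.

*Step 3: all eigenvalues of $\operatorname{Ad}\Gamma$ on $\mathfrak m$ have modulus 1.* Each $\gamma\in\Gamma$ is unitary on $\mathfrak c$ and has determinant $\pm1$ on $\mathfrak m$, hence on $\mathfrak m/\mathfrak c$. Since $\dim\mathfrak m/\mathfrak c\le2$, an eigenvalue of modulus $\ne1$ must be real. Suppose there is one.

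After replacing $\gamma$ by a non-zero power, we have $\operatorname{Ad}(\gamma^{-1})v=\lambda v$ with $\lambda>1$ and $0\ne v\in\mathfrak m$. We may also assume $\gamma=\exp\xi$ in the group $\bar G$ of Lemma 4, because some power of $\gamma$ lies in a connected abelian algebraic subgroup. Define $f:\mathbb C^2\to G$ by
$$f(z,w)=p(\exp z\xi)^{-1}\exp(z\xi)\exp(wv).$$
Then $f(z,w+t)=f(z,w)\exp(tv)$ and $f(z+1,\lambda w)=f(z,w)\gamma$. Since $f(0,\cdot)$ is an immersion, $f^*\omega$ contradicts Lemma 3(a).

*Step 4: conclusion.* The characteristic polynomials of $\operatorname{Ad}\Gamma$ on $\mathfrak m$ are integral and have bounded roots. So only finitely many eigenvalues occur on $\mathfrak m$, and hence on $\mathfrak a$. By density and connectedness, $G$ acts unipotently on $\mathfrak a$.

Thus $S$ acts trivially on $\mathfrak a$. It also acts trivially on $\mathfrak n/\mathfrak a$, which has complex dimension at most 1, and on $\mathfrak r/\mathfrak n$. Hence $G=S\times R$. A high enough derived subgroup of $\Gamma$ lies in $S$ and is Zariski dense there. The manifold $S/(S\cap\Gamma)$ is immersed in $G/\Gamma$, so it is Kähler. Lemma 3(c) gives $S=1$.

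Now (1) holds for every $\gamma\in\Gamma$. So $\operatorname{Ad}\Gamma$ is unipotent, and by density so is $\operatorname{Ad}G$. Thus $G=N$ and $\Gamma\subset M$. By Step 2, $\Gamma$ acts trivially on $\mathfrak a$, and by density so does $G$. Therefore $\Gamma$ is central, and by density $\operatorname{Ad}G=1$. ∎

## 4. Proof of Theorem 2

**Step 1: an abelian principal bundle.** Take $\bar G$ and $p$ from Lemma 4, and let $\pi:\bar G\to D$ be the algebraic projection. The homomorphisms $p$ and $\pi$ agree on $S\times D$. Hence they agree on every algebraic torus of $\bar G$, since tori are conjugate into $S\times D$.

Let $L$ be the identity component of the Zariski closure of $H$. We replace $G$ by a group adapted to $L$. Write $D=D_1\times D_2$ with $D_1=\pi(L)$, let $p_1$ be the $D_1$-component of $p$, and put
$$\bar G_1=\pi^{-1}(D_1),\qquad G_1=\bar G_1\cap\ker p_1,\qquad I=(G_1\cap L)^0,\qquad H_1=H\cap I .$$
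Both $G$ and $G_1$ map biholomorphically onto $D\backslash\bar G$. Since $D$ commutes with $S$, we get $S$-equivariant identifications
$$X_1=G/H_1=D\backslash\bar G/H_1=G_1/H_1 .$$

Some torus of $L$ is mapped by $\pi$, hence by $p_1$, onto $D_1$ with finite kernel. Therefore $\bar G_1=G_1L$, and $I$ has finite index in $G_1\cap L$. So $B=G_1/I$ is a finite covering of $\bar G_1/L$. Also, $H$ normalizes $I$ and $H\cap L\subset G_1$. So $H_1$ is normal of finite index in $H$, and it is Zariski dense in $L$.

The fibre $A=I/H_1$ of $X_1\to B$ is Kähler, and $\delta(A)+\delta(B)\le2$. By density, $H^0$ is normal in $I$, and the Proposition applies to $H_1/H^0\subset I/H^0$. Hence $A$ is an abelian group and $X_1\to B$ is a principal $A$-bundle. The deck group $\Pi$ acts on $D\backslash\bar G/H_1$ by right multiplication, so it normalizes $A$.

**Step 2: the base.** Let $\bar P$ be minimal among the parabolic subgroups of $\bar G_1$ that contain $L$. Then $\bar P=(P\times D_1)\ltimes U$ with $P$ parabolic in $S$. Let $S_0$ be the quotient of $\bar P$ by its radical, and let $L_0\subset S_0$ be the image of $L$. By minimality and Borel–Tits, $L_0$ is semisimple.

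The space $S_0/L_0$ is homotopy equivalent to the quotient of the maximal compact subgroups. So $\dim_{\mathbb C}S_0/L_0=\delta(S_0/L_0)\le2$. The Killing form is non-degenerate on $\mathfrak l_0^\perp$, and $\mathfrak{so}_2$ is abelian, so $\mathfrak l_0$ acts trivially on $\mathfrak l_0^\perp$. Thus $\mathfrak l_0$ is an ideal of codimension at most 2 in $\mathfrak s_0$, which forces $L_0=S_0$.

Let $U_P$ be the unipotent radical of $\bar P$. It follows that $LU_P\supset[\bar P,\bar P]$. Hence $\bar P/LU_P\cong(\mathbb C^*)^a$ and $LU_P/L\cong\mathbb C^b$ for some $a,b$. Lemma 1 gives
$$\delta(A)+a+2b\le2. \tag{2}$$
Fix a maximal torus $\Theta$ of $P$, and a maximal compact subgroup $K\subset S$ such that $K\cap\Theta$ is maximal compact in $\Theta$.

**Step 3: the case $b=1$.** By (2), $a=0$ and $A=T$ is compact. The space $\bar G_1/L=S\times_P\mathbb C$ is simply connected, so it equals $B$.

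Average the Kähler form over $K\times T$. By Lemma 2, the complex distribution orthogonal to the $T$-orbits is parallel and contains the tangent spaces of the $S$-orbits. It is thus a flat connection whose leaves are complex and $S$-stable. Since $B$ is simply connected, $X_1=T\times B$. This is model (β).

**Step 4: the case $b=0$.** Now $L$ contains $U$ and $[\bar P,\bar P]$. So $[P,P]\subset I$, and $\pi(L)=D_1$ gives $\bar P=\Theta L$. The fibre of $B\to Q=S/P$ is a connected covering of $\bar P/L$, so $\Theta$ is transitive on it. Hence the abelian group $\Theta\times A$ is transitive on the fibre $F$ of $X_1\to Q$ through $x_0=eH_1$. This makes $F$ a connected abelian complex Lie group.

We claim that $[P,P]\subset H_1$. If $a=0$, then $P\subset I$, and the claim holds because $A$ is abelian. If $a\ge1$, then $\delta(A)\le1$ by (2). Let $e$ be a root vector of $P$. The maximal compact subgroup $A_c\subset A$ has real codimension at most 1, so we can rescale $e$ so that $\exp(\mathbb Re)$ maps into $A_c$. Choose a homomorphism $SL_2\to S$ with $u(\tau)\mapsto\exp(\tau e)$. Average the Kähler form over $SU_2\times A_c$ and pull it back by $g\mapsto gx_0$. Lemma 3(b) applies and shows that $e\in\mathfrak h$. The root subgroups generate $[P,P]$, which proves the claim.

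The group $[P,P]$ is normalized by $\Theta$, and its action commutes with $A$. So it fixes $F$ pointwise. Thus $P=\Theta[P,P]$ acts on $F$ through a homomorphism $\rho:P\to F$, and $X_1=S\times_PF$.

Since $[P,P]$ has only one fixed point in $Q$, its fixed set in $X_1$ is exactly $F$. The group $\Pi$ commutes with $S$, so it preserves $F$ and acts trivially on $Q$. It normalizes $\Theta\times A$, hence the group $F$.

It remains to find $E$. Write $F=\mathbb C^n/\Lambda$, $V=\mathbb R\Lambda$ and $\mathfrak c=V\cap iV$. The real codimension of $V$ is $\delta(F)=\delta(X)$. Average the Kähler form over $K\times V/\Lambda$. By Lemma 2, $\mathfrak c$ is orthogonal to the orbit $Kx_0$. So the Lie algebra of the compact torus $\rho(K\cap\Theta)$ meets $\mathfrak c$ trivially. Enlarge this Lie algebra to a complement $W$ of $\mathfrak c$ in $V$ that is spanned by vectors of $\Lambda$.

If $V+iV\ne\mathbb C^n$, then $V=\mathfrak c$ is a complex hyperplane. So $F=T\times\mathbb C$ and $\rho$ is trivial, and we have model (β). Otherwise $\mathbb C^n=V\oplus iW$. Then
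$$E=(W+iW)/(\Lambda\cap W)\cong(\mathbb C^*)^{\delta(X)}$$
is a closed subgroup containing $\rho(P)$, and $F/E\cong V/(W+\Lambda)$ is compact. This is model (α). ∎

## 5. Proof of Theorem 1

Both models are tame. By Theorem 2 and Lemma 1(c), a Kähler $X$ with $\delta(X)\le2$ therefore has $d_X=\delta(X)$. Every manifold in the list has $\delta=2$, by Lemma 1(a) and (b). This proves the "if" direction.

Conversely, let $d_X=2$. Then $\delta(X)=2$, and Theorem 2 gives $X=X_1/\Pi$. Let $X_1\to Z_1$ be the holomorphic reduction. Each element of $\Pi$ commutes with $G$, so it acts on $Z_1$ freely or trivially. Invariant functions separate the $\Pi$-orbits in $Z_1$. Hence $Z_1\to Z_1/\Pi=G/J$ is a finite covering, and the fibre of $X_1\to Z_1$ finitely covers $J/H$. We now compute $Z_1$ for each model.

We use the Borel–Weil description of line bundles (see [Ak2]). The group $\operatorname{Pic}Q\cong\operatorname{Hom}(P,\mathbb C^*)$ has a basis of fundamental bundles. The bundle with coordinates $(n_j)$ has a non-zero section if and only if all $n_j\ge0$, and it is then globally generated. A set $\Omega$ of indices defines a fibration $Q''\to Q\to Q'$ of flag manifolds. The bundles supported in $\Omega$ come from $Q'$, and they are very ample there if $n_j>0$ for all $j\in\Omega$. Restriction to $Q''$ retains the coordinates outside $\Omega$.

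### Model (α)

For a holomorphic character $\chi$ of $F$, the functions on $X_1$ with $f(xa)=\chi(a)f(x)$ are the sections of a line bundle $L_\chi$ on $Q$. Let $n_j(\chi)$ be its coordinates. We write characters additively.

Let $\Sigma$ be the monoid of characters with all $n_j\ge0$. Choose $\chi_0\in\Sigma$ with the largest possible support $\Omega$. Let $\Xi\supset\Sigma$ be the group of characters supported in $\Omega$. Then:
$$\text{if }n_j(\chi)\ge0\text{ for all }j\notin\Omega,\text{ then }\chi+k\chi_0\in\Sigma\text{ for large }k,\text{ and so }\chi\in\Xi. \tag{3}$$
In particular, $\Sigma$ generates $\Xi$.

A character is determined by its restriction to $E$, so $\Xi$ has rank $r\le2$. The group $\Xi$ is saturated in $\operatorname{Hom}(\pi_1F,\mathbb Z)$. A basis of $\Xi$ therefore gives a homomorphism $F\to(\mathbb C^*)^r$ that is onto on fundamental groups, and hence splits. Thus $F=F_0\times(\mathbb C^*)^r$, where $F_0$ is the common kernel of $\Xi$.

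*The holomorphic reduction.* The bundle $X_1/F_0\to Q$ is the pull-back of a principal $(\mathbb C^*)^r$-bundle $Z\to Q'$. Sections of $L_{\chi_0}$ separate the fibres of $Z\to Q'$. Sections of the $L_\chi$ with $\chi\in\Sigma$ separate the points of each fibre. So $Z$ is holomorphically separable.

A fibre $\Phi$ of $X_1\to Z$ is a principal $F_0$-bundle over $Q''$. Expand a holomorphic function on $\Phi$ in a Fourier series under the maximal compact subgroup of $F_0$. The Lie algebra of this subgroup spans $\operatorname{Lie}F_0$ over $\mathbb C$, so each term is a section of some $L_\chi|_{Q''}$. By (3), a non-zero term has $\chi\in\Xi$. It is then $F_0$-invariant, hence constant.

Therefore $\mathcal O(\Phi)=\mathbb C$ and $Z_1=Z$. It follows that $\mathcal O(J/H)=\mathbb C$. By Lemma 1(c), $d_{G/J}=r$ and $d_{J/H}=2-r$.

*The case $r=0$.* Here $\mathcal O(X_1)=\mathbb C$. The action of $\Pi$ on the group $F$ fixes $\rho(P)$ pointwise, because $\Pi$ commutes with $P$. The projection $X_1\to F/\rho(P)$ sends every holomorphic vector field to a constant one. The fields from $\mathfrak g$ are $\Pi$-invariant and span the tangent spaces, so $\Pi$ also acts trivially on $\operatorname{Lie}(F/\rho(P))$.

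Being finite, $\Pi$ therefore centralizes $F$, and so $\Pi\subset F$. Thus $X=S\times_P(F/\Pi)$. The image of $\rho(P)$ in $F/\Pi$ is a closed subgroup $(\mathbb C^*)^k$. The quotient of $X$ by it is $C\times Q$ with $C=F/\Pi\rho(P)$. This is a Cousin group because $\mathcal O(X)=\mathbb C$, and $d_C+k=2$ by Lemma 1. We have case 1(a).

*The shape of $G/J$ for $r\ge1$.* If $\Omega$ is empty, then $Z=(\mathbb C^*)^r$. So $G/J$ is Stein, and it is $\mathbb C^*$ if $r=1$.

Suppose $\Omega$ is not empty. Then $Z$, and hence $G/J$, is not Stein. Otherwise a holomorphic function equal to $0$ on one fibre of $Z\to Q'$ and to $1$ on another would average over $(S^1)^r$ to a non-constant holomorphic function on $Q'$.

The group $\Pi$ permutes the characters and preserves the $n_j$. So we may take $\chi_0$ to be $\Pi$-invariant and primitive. It exhibits $Z$ as a principal $(\mathbb C^*)^{r-1}$-bundle over a punctured cone. The group $\Pi$ acts on that cone by scalars, so the quotient is again a punctured cone. If $r=1$, this quotient is $G/J$. If $r=2$, the elements of $\Pi$ that act trivially on the cone act on the fibres $\mathbb C^*$ freely or trivially, hence by translations. So $G/J$ is a $\mathbb C^*$-bundle over a punctured cone.

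*The splitting for $r\ge1$.* The map $E\to F/F_0$ is onto, since $F/E$ is compact. Write $E=E_0\times E_1$, with $E_0=(E\cap F_0)^0\cong(\mathbb C^*)^{2-r}$ and $E_1\cong(\mathbb C^*)^r$. Then $F_0\times E_1\to F$ is a finite covering to which $\rho$ lifts, and $T=F_0/E_0$ is compact. So the finite covering $S\times_P(F_0\times E_1)$ of $X$ is a principal $E_0$-bundle over
$$T\times Y,\qquad Y=S\times_PE_1 .$$
Every character of $E_1$ has a non-zero multiple that comes from $\Xi$. Hence $Y$ is the pull-back of an $E_1$-bundle over $Q'$ that finitely covers $Z$, and $Y$ is a $Q''$-bundle over that covering.

For $r=1$ this is case 2(c). For $r=2$ it is case 2(b) if $\Omega\neq\emptyset$, and case 2(a)(iv) if $\Omega=\emptyset$.

### Model (β)

Write $X_1=T\times Y$ with $Y=S\times_P\mathbb C$. Holomorphic vector fields on $T\times Y$ are $T$-invariant, since $T$ is compact. So $G$ commutes with $T$ and acts transitively on $Y$. There are three possibilities for the action of $P$ on $\mathbb C$.

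*The action is trivial.* Then $Y=Q\times\mathbb C$.

*The action is non-trivial and has a fixed point.* Then $Y$ is a non-trivial line bundle. It is globally generated, because it is the normal bundle of the zero section in the homogeneous manifold $Y$. So its negative powers have no non-zero sections. Taylor expansion along the fibres gives $\mathcal O(Y)=\mathbb C$.

*The action is transitive.* Then $Y=S/P_0$, where $P_0$ is connected of codimension one in $P$. We may assume $\Theta\subset P_0$. The algebra $\mathfrak p_0$ omits exactly one root $\alpha$ of $\mathfrak p$. Order the roots by a Borel subgroup between $\Theta$ and $P$. Semisimple subgroups act trivially on $\mathbb C$, so $\alpha$ is a root of the unipotent radical of $P$. It is simple, because $\mathfrak p_0$ is a subalgebra.

Suppose in this third case that $\mathcal O(Y)\ne\mathbb C$. By Peter–Weyl, some non-trivial irreducible $S$-module has a $P_0$-fixed vector $v\ne0$. The span of the positive root vectors other than $e_\alpha$ kills $v$ and is $\operatorname{ad}e_\alpha$-stable. So the last non-zero vector $e_\alpha^kv$ is a highest weight vector, of weight $k\alpha$ with $k>0$. A dominant simple root is orthogonal to all other simple roots. Hence $S=SL_2\times S_1$ and $P_0=\mathbb C^*\times P_1$ with $P_1$ parabolic in $S_1$. Thus $Y=Q_2\times S_1/P_1$.

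We have shown that either $\mathcal O(Y)=\mathbb C$, or $X_1=T\times Q\times Z_1$ for some flag manifold $Q$, with $Z_1=\mathbb C$ or $Q_2$.

Suppose first that $\mathcal O(Y)=\mathbb C$. The normalizer fibration identifies points with the same isotropy algebra, so it factors through an equivariant map $Y\to G/N$. The conjugates of $\Theta$ generate $P$, so $\Theta$ acts non-trivially on $\mathbb C$. It therefore has exactly one fixed point in $Y$ over each of its fixed points in $S/P$, which form one Weyl group orbit. The fibre of $Y\to G/N$ through a $\Theta$-fixed point consists of $\Theta$-fixed points, so it is finite. Hence $Y\to G/N$ is a finite covering, and we have case 1(b).

Suppose next that $X_1=T\times Q\times Z_1$. No non-trivial finite group acts freely on $\mathbb C$. The only non-trivial automorphism of $Q_2$ that commutes with $SL_2$ is the involution whose quotient is $\mathbb P_2$ minus a conic. So either we have case 2(a)(iii), or $\Pi$ acts trivially on $Z_1=G/J$.

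In the latter case $\Pi$ acts on each fibre $T\times Q$ and commutes there with a connected transitive group. Since $\operatorname{Aut}(T\times Q)=\operatorname{Aut}T\times\operatorname{Aut}Q$, it acts trivially on $Q$ and by translations on $T$. These translations have finite order, so they do not depend on the fibre. Hence $X=(T/\Pi)\times Q\times G/J$, which is case 2(a)(i) or (ii).

### Discrete isotropy

If $S\ne1$, then $S$ has positive-dimensional isotropy groups in both models. So if $H$ is discrete, then $S=1$. Thus $X_1$ is either $T\times\mathbb C$ or $F_0\times(\mathbb C^*)^r$, where $F_0=\Phi$ is a Cousin group. This is Case I. ∎

## 6. The amendments are necessary

**The flag fibre in 2(b).** The manifold $\mathbb P_1\times(\mathbb C^2\setminus0)^2$ has holomorphic reduction $(\mathbb C^2\setminus 0)^2$. It is not $T\times G/J$, even up to finite coverings.

**The covering in 1(b).** Let $X$ be the $SL_3$-homogeneous manifold of unordered pairs of distinct points of $\mathbb P_2$. Its double covering is a $\mathbb C$-bundle over the full flag manifold, so $d_X=2$. By Hartogs' theorem, $\mathcal O(X)=\mathbb C$. The Euler characteristic of $X$ is $3$, which excludes 1(a). Its fundamental group is $\mathbb Z_2$, which excludes 1(b) without a covering.

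**The coverings in 2(a)(iii), 2(a)(iv), 2(b) and 2(c).** Let $T$ be an elliptic curve. Let $Z\subset\mathbb C^n$ be, respectively,
$$\{z_1^2+z_2^2+z_3^2=1\},\qquad(\mathbb C^*)^2,\qquad(\mathbb C^2\setminus0)^2,\qquad\mathbb C^2\setminus0 .$$
Each is an orbit of a connected linear group $G_Z$. Let a linear form $\ell$ on $\mathbb C^n$ act on $T\times Z$ by $(t,z)\mapsto(t+\ell(z),z)$. Then $G_Z\ltimes\operatorname{Hom}(\mathbb C^n,\mathbb C)$ acts transitively, with non-discrete isotropy, and commutes with the free involution $(t,z)\mapsto(-t,-z)$.

Let $X$ be the quotient, multiplied in the last case by a Cousin group with $d=1$. Then $X$ is homogeneous and Kähler with $d_X=2$, and it falls under the respective subcase. The commutator subgroup of $\pi_1X$ contains $\mathbb Z^2$. The descriptions without coverings would make that subgroup cyclic.

**The base in 2(a)(iv).** The complex Klein bottle is the quotient of $(\mathbb C^*)^2$ by $(z,w)\mapsto(-z,1/w)$. It is Stein, it is homogeneous under the maps $(z,w)\mapsto(az,we^{bz})$, and its fundamental group is not abelian. Its product with $\mathbb P_1$ shows that $G/J$ need not be $(\mathbb C^*)^2$ itself.
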